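\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{\textbf{Global stability of higher derivative theories\\ of derived type with resonance of any order}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study higher derivative equations whose wave operator is a polynomial in a second order operator. The roots of the polynomial may have any multiplicity, so the free motion is in general unbounded. For every such polynomial, we give an interaction that preserves the whole series of free integrals of motion and makes every motion finite. If the frequencies are real, the origin becomes Lyapunov stable, although it keeps its resonance. For the Pais-Uhlenbeck oscillator of any order, the interaction is polynomial and Lagrangian; it is a stationary flow of the modified Korteweg-de Vries hierarchy. We prove that its quantized Ostrogradski Hamiltonian is essentially self-adjoint, with pure point spectrum, and that all the moments of a wave packet stay bounded in time. In field theory, the interaction is non-local in space, and we show that local polynomial vertices cannot give such stability in infinite volume. A globally stable coupling to ordinary matter is also constructed.
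\end{abstract}

\section{Introduction}

Field equations whose wave operator is a polynomial in a simpler operator go back to Pais and Uhlenbeck \cite{PU}. These theories are said to be of derived type. The polynomial is called characteristic, and the simpler operator is called primary \cite{KKL,AKL}. The class includes Podolsky electrodynamics \cite{Pod}, and its mechanical representative is the Pais-Uhlenbeck (PU) oscillator. The canonical energy is typically unbounded in these models, so their stability has to be decided by other means. We call a model globally stable if each solution exists for all times and stays in a bounded part of the phase space.

Several such means are known, see the review \cite{SmilgaRev}. For simple roots, the free theory can have positive integrals of motion, and non-Lagrangian interactions can preserve one of them \cite{KLS,AKL}. Integrable systems, including the modified Korteweg-de Vries (mKdV) equation with space and time exchanged, have been proposed as a source of ghost models without blow-up \cite{Smilga20,DS}. Global stability has been proved for certain pairs of oscillators with opposite kinetic energies \cite{DMV,DHMV}. For such pairs, the quantum second moments are bounded \cite{DQ,EP}, and a polynomial model has pure point spectrum \cite{DQ}. These last results concern two degrees of freedom with second order equations. In field theory, the results on global stability of ghosts assume small data \cite{Held}.

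Multiple roots are harder, because the free solutions already grow with time. The fourth order PU oscillator with equal frequencies has continuous spectrum \cite{PU,SmilgaRev}, and its algebraic structure and integrable deformations are under active study \cite{FMT,FF1,FF2}. A quartic potential creates an island of stability surrounded by solutions that blow up \cite{Smilga05}. Local stability of this kind is covered, for two degrees of freedom, by the normal form theory \cite{Sok,LM}. The work closest to ours is that of Kaparulin, Lyakhovich and Nosyrev \cite{KLN}. They treat one double root, and construct non-Lagrangian vertices that create new equilibria without resonance. The motion is stable in islands around these equilibria. The origin remains unstable, and the equation of motion degenerates on a surface in the phase space. They also remark that the known construction of globally stable vertices has no counterpart at multiple frequency.

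In this paper, we remove these restrictions in mechanics, for every characteristic polynomial. We show that the PU oscillator of order $2n$ has a polynomial \emph{Lagrangian} interaction, without a singular surface, such that:
\begin{itemize}
\item[(i)] the model is globally stable;
\item[(ii)] the origin is Lyapunov stable if the frequencies are real, whatever their multiplicities; for complex frequencies no interaction can achieve this;
\item[(iii)] the quantum Hamiltonian is essentially self-adjoint and has an orthonormal basis of Schwartz eigenfunctions, and the moments of all orders are bounded in time.
\end{itemize}
We extend (i) and (ii) to fields with any primary operator $\partial_t^2+\Omega^2$, at the price of spatial non-locality, and prove that local polynomial vertices cannot do the same in infinite space. The simplest case, which is the free model of \cite{KLN}, has the Lagrangian
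\begin{equation}\label{L2}
L=\frac12\big(\ddot x^2-2\omega^2\dot x^2+\omega^4x^2\big)+\frac g4\big(\omega^2x^4-5x^2\dot x^2\big)+\frac{g^2}{16}x^6\,,\qquad g>0\,.
\end{equation}

Our mechanical equations are known in soliton theory as the stationary flows of the focusing mKdV hierarchy. The Lagrangian and loop algebra descriptions of stationary flows are classical \cite{BN,FNR}. The boundedness of their real solutions is also known, with sharp amplitude bounds \cite{BT,Wright}. Thus (i) is a known fact in a new role, and the estimate behind (ii) is a relative of those bounds. We derive it in a form that survives both quantization and the passage to fields. Commuting quantum Hamiltonians for related systems have been constructed algebraically in \cite{FFT,BM}, and the use of a confining integral to control the spectrum is taken from \cite{DQ}. To our knowledge, the stabilization of resonances of arbitrary order, the statement (iii), and the field-theoretical results are new.

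Section 2 rewrites the free oscillator in terms of generating polynomials. Section 3 introduces the interaction and proves classical stability. The Hamiltonian and the Lagrangian are derived in section 4, and the model is quantized in section 5. Section 6 deals with field theories, and section 7 with the coupling to matter. The conclusion discusses the limits of the results.

\section{The PU oscillator with multiple frequencies}

Fix a real polynomial $P(z)=\sum_{k=0}^nP_kz^k$ with $P_n=1$. The free PU oscillator has the Lagrangian and the equation of motion
\begin{equation}\label{free}
L_0=\frac12\sum_{k=0}^nP_k\big(x^{(k)}\big)^2\,,\qquad P(-\partial_t^2)x=0\,.
\end{equation}
Its frequencies are the $2n$ roots of $P(\lambda^2)$. We denote their highest multiplicity by $\nu$. If all the frequencies are real, the general solution grows as $t^{\nu-1}$, and resonance means $\nu\geq2$. If some frequency is not real, there is an exponentially growing solution. By Lyapunov's theorem on the first approximation, the origin is then unstable for every smooth interaction.

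Introduce the variables
\[
a_{n-1}=x\,,\qquad a_{i-1}=P_ix-\ddot a_i\quad(i=n-1,\ldots,1)\,,\qquad b_i=\dot a_i\,.
\]
The equation of motion reads $\ddot a_0=P_0x$. In terms of the polynomials $a(z)=\sum_{i<n}a_iz^i$ and $b(z)=\sum_{i<n}b_iz^i$, all these relations combine into
\begin{equation}\label{free-ab}
\dot a=b\,,\qquad \dot b=-za+xP(z)\,.
\end{equation}
For each $z$, this is an oscillator driven by the force $xP(z)$. Twice its energy satisfies
\begin{equation}\label{Q}
Q(z)=b(z)^2+za(z)^2\,,\qquad \dot Q=2xb\,P\,.
\end{equation}
Hence the remainder of $Q$ modulo $P$ is conserved. Its coefficients form an $n$-parameter series of integrals of motion, of the kind studied in \cite{KLS,KKL}. For distinct positive roots $\omega_j^2$ of $P$, the sum $\sum_jQ(\omega_j^2)$ is positive definite. At resonance no positive definite quadratic integral exists, since the solutions grow. We shall deform the whole series at once.

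\section{Stable interactions}

We let the characteristic polynomial take part in the dynamics. Replace $P$ in (\ref{free-ab}) by a polynomial $c(z)=z^n+c_{n-1}z^{n-1}+\ldots+c_0$, and consider the system
\begin{equation}\label{sys}
\dot a=b\,,\qquad \dot b=-za+xc\,,\qquad \dot c=-g\,xb\,,\qquad x\equiv a_{n-1}\,,
\end{equation}
with a coupling constant $g>0$. The terms with $z^n$ cancel in the second equation, so the degrees are consistent. Now $\dot Q=2xbc$, and the polynomial $R(z)=c^2+gQ$ is conserved. We fix its leading coefficients by the constraint
\begin{equation}\label{R}
R(z)\equiv c(z)^2+g\big(b(z)^2+za(z)^2\big)=P(z)^2+gI(z)\,,\qquad I(z)=\sum_{k=0}^{n-1}I_kz^k\,.
\end{equation}
For $i=n-1,\ldots,0$, the coefficient of $z^{n+i}$ gives
\begin{equation}\label{rec}
2c_i+\sum_{j+k=n+i}\big(c_jc_k+g\,b_jb_k\big)+g\sum_{j+k=n+i-1}a_ja_k=(P^2)_{n+i}\,,
\end{equation}
where $j,k\leq n-1$. This recursion determines $c_i=P_i+O(g)$ as a polynomial in $g$, in $a_j$ with $j\geq i$, and in $b_j$ with $j>i$. The constraint is preserved in time, so (\ref{sys}) becomes a polynomial system for $\xi=(a_i,b_i)\in\mathbb R^{2n}$. The $I_k$ are its integrals of motion. They are polynomials in $g$ and $\xi$ with no terms of degree below two in $\xi$. At $g=0$, the polynomial $I$ is the remainder of $Q$ modulo $P$.

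The relations $a_{i-1}=xc_i-\ddot a_i$ and $b_i=\dot a_i$ express all the variables, one after another, through $x$ and its derivatives. The last equation, $xc_0-\ddot a_0=0$, takes the form
\begin{equation}\label{eom}
P(-\partial_t^2)x+g\,N\big(x,\dot x,\ldots,x^{(2n-1)};g\big)=0\,,
\end{equation}
where the polynomial $N$ starts with cubic terms. The highest derivative has a constant coefficient, so there is no singular surface.

For example, let $P=(z-\omega^2)^2$, and set $\zeta=z-\omega^2$, $D=\partial_t^2+\omega^2$. Writing $a=x\zeta-y$, we find $c=\zeta^2-\frac g2x^2\zeta-ge$ and
\begin{equation}\label{xy}
Dx+\frac g2x^3=y\,,\qquad Dy=g\,e\,x\,,\qquad e=\frac12(\dot x^2+\omega^2x^2)+\frac g8x^4-xy\,.
\end{equation}
Excluding $y$, we get the Lagrange equation of (\ref{L2}),
\[
D^2x+g\Big(\frac52x^2\ddot x+\frac52x\dot x^2+\omega^2x^3\Big)+\frac38g^2x^5=0\,.
\]
Stability is visible here directly. Since $\dot e=-x\dot y$, the quantity
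\begin{equation}\label{J}
I(\omega^2)=\dot y^2+\omega^2y^2+g\,e^2
\end{equation}
is conserved. For $\omega>0$, it vanishes only at the origin and has compact level sets. At $g=0$ it does not control $x$, and the term $ge^2$ repairs this.

For the general case we need an estimate, which will be used again in sections 5 and 6. Let $\Psi(\lambda)=\sum_{k<2n}\Psi_k\lambda^k$ be a polynomial with coefficients in a Hilbert space, and put $|\Psi|^2=\sum_k\|\Psi_k\|^2$. Suppose that
\begin{equation}\label{hyp}
\|\Psi(\lambda)\|^2\leq g^{-1}P(\lambda^2)^2+I(\lambda^2)\qquad\text{for all real }\lambda\,,
\end{equation}
where $I$ is a real polynomial of degree below $n$. Denote $\eta=\max_k|I_k|^{1/2}$. Then, with constants $C$ that depend only on $P$,
\begin{align}
|\Psi|&\leq C\big(\eta+g^{-1/2}\big)&&\text{for any }P\,,\label{est1}\\
|\Psi|&\leq C\big(\eta+g^{-\frac{\nu-1}{2\nu}}\eta^{1/\nu}\big)&&\text{if all the frequencies are real.}\label{est2}
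\end{align}
To prove this, apply the Lagrange interpolation formula with $2n$ equidistant nodes. It gives
\begin{equation}\label{interp}
\|\Psi^{(j)}(\lambda_0)\|\leq C\rho^{-j}\max_{|\lambda-\lambda_0|\leq\rho}\|\Psi(\lambda)\|\,.
\end{equation}
The choice $\lambda_0=0$, $\rho=1$ yields (\ref{est1}). If $\sqrt g\,\eta\geq1$, this also implies (\ref{est2}). Otherwise, let $\lambda_0$ be a frequency of multiplicity $r\leq\nu$, and take $0<\rho\leq1$. By (\ref{hyp}), the maximum in (\ref{interp}) is at most $C(g^{-1/2}\rho^r+\eta)$. Therefore
\[
\|\Psi^{(j)}(\lambda_0)\|\leq C\big(g^{-1/2}\rho+\eta\rho^{1-\nu}\big)\,,\qquad j=0,\ldots,r-1\,.
\]
The multiplicities add up to $2n$, so these derivatives determine $\Psi$ by Hermite interpolation. Hence $|\Psi|$ obeys the same bound. Setting $\rho=(\sqrt g\,\eta)^{1/\nu}$, or letting $\rho\to0$ if $\eta=0$, we obtain (\ref{est2}).

Now take $\Psi(\lambda)=\big(\lambda a(\lambda^2),b(\lambda^2)\big)\in\mathbb R^2$. Then $|\Psi|=|\xi|$, and (\ref{hyp}) follows from (\ref{R}) by dropping $c^2\geq0$. The number $\eta$ is conserved, so (\ref{est1}) bounds every solution, and hence no solution can blow up. For $|\xi(0)|\leq1$ we have $\eta\leq\mathrm{const}\,|\xi(0)|$. With real frequencies, (\ref{est2}) then gives
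\begin{equation}\label{Lyap}
\sup_{t\in\mathbb R}|\xi(t)|\leq C(P,g)\,|\xi(0)|^{1/\nu}\,.
\end{equation}

For a double frequency $\omega>0$, no other interaction gives a better exponent than $1/2$. Indeed, write any smooth deformation of $D^2x=0$ as $\dot\xi=\Lambda\xi+O(|\xi|^2)$. Neither of the eigenvalues $\pm i\omega$ of $\Lambda$ is a sum of two eigenvalues. So Poincar\'e's quadratic change of variables reduces the remainder to $O(|\xi|^3)$. We have $\|\exp(t\Lambda)\|\leq C(1+t)$ for $t\geq0$, and there is a vector $\xi_0$ with $|\xi_0|\geq1$ and $|\exp(t\Lambda)\xi_0|\geq t$. Start the motion at $\varepsilon\xi_0$, and put $\delta=\sup_{t\geq0}|\xi(t)|\geq\varepsilon$. If $\delta$ is not small, there is nothing to prove. Otherwise, variation of constants gives $\delta\geq\varepsilon t-C\delta^3t^2$ for $t\geq1$. At $t=2\delta/\varepsilon$ this reads $4C\delta^4\geq\varepsilon^2$.

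The outcome of this section is the following. \emph{For every $P$ and every $g>0$, the model (\ref{eom}) is globally stable. Its origin is Lyapunov stable if and only if all the frequencies are real, and in that case (\ref{Lyap}) holds. For the fourth order oscillator with a nonzero double frequency, the exponent in (\ref{Lyap}) is the best possible among all smooth interactions.}

\section{Hamiltonian formalism}

We now show that (\ref{eom}) is Lagrangian. The derivation is given in full, since quantization needs global canonical coordinates and control over their degrees.

At first, treat $a_i,b_i,c_i$ as independent variables with the nonzero brackets
\begin{equation}\label{PB}
\{a_i,b_j\}=c_{i+j+1}\,,\qquad \{c_i,a_j\}=g\,b_{i+j+1}\,,\qquad \{b_i,c_j\}=g\,a_{i+j}\,.
\end{equation}
Here $c_n=1$, and the coefficients beyond the degrees of $a,b,c$ are zero. To check the Jacobi identity, take the Lie algebra $[E_1,E_2]=E_3$, $[E_2,E_3]=gE_1$, $[E_3,E_1]=gE_2$. In its loop algebra, the elements $a_i=E_1u^{2i+2}$, $b_i=E_2u^{2i+1}$, $c_i=E_3u^{2i+1}$, $i\geq0$, obey (\ref{PB}). The elements $a_i,b_i,c_{i+1}$ with $i\geq n$ span an ideal, and $c_n$ is central in the quotient.

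For the generating polynomials, (\ref{PB}) reads
\begin{gather*}
\{a(z),b(w)\}=\frac{c(z)-c(w)}{z-w}\,,\qquad \{c(z),a(w)\}=g\,\frac{b(z)-b(w)}{z-w}\,,\\
\{b(z),c(w)\}=g\,\frac{za(z)-wa(w)}{z-w}\,.
\end{gather*}
The Leibniz rule gives
\begin{align*}
\{a(z),R(w)\}&=2g\,\frac{c(z)b(w)-b(z)c(w)}{z-w}\,,\\
\{b(z),R(w)\}&=2g\,\frac{za(z)c(w)-c(z)\,wa(w)}{z-w}\,,\\
\{c(z),R(w)\}&=2g^2\,\frac{b(z)\,wa(w)-za(z)b(w)}{z-w}\,.
\end{align*}
The right hand sides have degree at most $n-1$ in $w$. So the coefficients of $R$ fixed in (\ref{R}) are Casimir functions, and the bracket restricts to the phase space $\mathbb R^{2n}$. The coefficients of $w^{n-1}$ are $2g$ times the right hand sides of (\ref{sys}). Hence the motion is Hamiltonian, with
\begin{equation}\label{H}
H=\tfrac12I_{n-1}\,.
\end{equation}

Assign the weights $\wt a_i=2n-1-2i$ and $\wt b_i=2n-2i$. There is exactly one coordinate of each weight $j=1,\ldots,2n$, and we call it $\xi_j$. The weight of a polynomial is the highest weight of its monomials, so a polynomial of negative weight is zero. From (\ref{rec}), (\ref{R}) and (\ref{PB}),
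\begin{equation}\label{wt}
\begin{gathered}
\wt c_i\leq2n-2i\,,\qquad \wt I_k\leq4n-2k\,,\qquad \wt H\leq2n+2\,,\\
\wt\{F,G\}\leq\wt F+\wt G-(2n+1)\,.
\end{gathered}
\end{equation}
By induction, (\ref{sys}) implies that $x^{(j-1)}$ equals $(-1)^{\lfloor(j-1)/2\rfloor}\xi_j$ plus a polynomial of weight at most $j$ in $\xi_1,\ldots,\xi_{j-1}$. Such a triangular change of variables has an inverse of the same form, and it preserves weights. So
\[
q_j=x^{(j-1)}\,,\qquad v_j=x^{(2n-j)}\,,\qquad j=1,\ldots,n\,,
\]
are global coordinates of weights $j$ and $2n+1-j$.

By (\ref{wt}), we have $\{q_i,q_j\}=0$, and $M_{ij}=\{q_i,v_j\}$ has weight at most $i-j$. Thus $M$ is triangular and depends only on $q$. Its diagonal entries are $\pm\{\xi_i,\xi_{2n+1-i}\}=\pm1$. The signs given above yield $M_{nn}=1$ for both parities of $n$. The inverse matrix is again triangular and polynomial, with $\wt(M^{-1})_{ij}\leq i-j$. The functions $\pi_j=\sum_kv_k(M^{-1})_{kj}$ therefore satisfy
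\[
\{q_i,\pi_j\}=\delta_{ij}\,,\qquad \wt\pi_j=2n+1-j\,,\qquad \pi_n=x^{(n)}\,.
\]
By the Jacobi identity, $F_{ij}=\{\pi_i,\pi_j\}$ commutes with all the $q_k$, so it depends only on $q$. The same identity shows that it is a closed two-form. Then
\[
A_j(q)=\int_0^1\sum_i\tau q_iF_{ij}(\tau q)\,d\tau
\]
is a polynomial of weight at most $2n+1-j$, and $\partial_iA_j-\partial_jA_i=F_{ij}$. Subtracting the gradient of $\int_0^{q_n}A_n\,dq_n$, we make $A_n=0$ without raising these bounds. The variables $q_j$ and $p_j=\pi_j+A_j$ are global canonical coordinates. They are related to $\xi$ by a triangular change, and
\begin{equation}\label{wqp}
\wt q_j=j\,,\qquad \wt p_j=2n+1-j\,.
\end{equation}

The Hamilton equations for $q$ say that $\partial H/\partial p_j=q_{j+1}$ for $j<n$, and that $\partial H/\partial p_n=x^{(n)}=p_n$. Consequently,
\begin{equation}\label{Ostr}
H=\sum_{j<n}p_jq_{j+1}+\frac12p_n^2+U(q)
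\end{equation}
with a polynomial $U$. This is the Ostrogradski Hamiltonian of
\begin{equation}\label{L}
L=\frac12\big(x^{(n)}\big)^2-U\big(x,\dot x,\ldots,x^{(n-1)}\big)\,.
\end{equation}
Every step is polynomial in $g$. Every step is also homogeneous if $\xi$ is given degree $1$ and $g$ degree $-2$; then $q,p$ have degree $1$, and $H$ has degree $2$. Hence $U=\sum_{k=0}^ng^kU_{2k+2}$, where $U_m$ is a form of degree $m$. At $g=0$ the Lagrange equation is (\ref{free}), so $L$ reduces to $L_0$ up to a total derivative.

We have proved that \emph{the model (\ref{eom}) follows from the polynomial Lagrangian (\ref{L}), which deforms $L_0$ by vertices of degrees $4,\ldots,2n+2$. The bracket (\ref{PB}) is its canonical Ostrogradski bracket.} For $P=(z-\omega^2)^2$, the Lagrangian is (\ref{L2}).

\section{Quantum stability}

We quantize canonically on $L^2(\mathbb R^n)$, with the usual scalar product and $\hat p_j=-i\hbar\partial_j$. For a polynomial $F(q,p)$, let $\hat F$ be its Weyl ordered operator on the Schwartz space $\mathcal S$. The Hamiltonian (\ref{Ostr}) has no ordering ambiguity. For $n\geq2$ it is unbounded in both directions, since its mean value in the state $\exp(ikq_1)\psi$ is linear in $k$, with slope $\hbar\langle q_2\rangle_\psi$.

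First, we show that the classical relations receive no corrections. The product of Weyl operators is given by the Moyal formula
\begin{equation}\label{Moyal}
\hat F\hat G=\sum_{k\geq0}\frac1{k!}\Big(\frac{i\hbar}2\Big)^k\widehat{B_k(F,G)}\,.
\end{equation}
Here $B_0=FG$, $B_1=\{F,G\}$, and $B_k(G,F)=(-1)^kB_k(F,G)$. The term $B_k$ involves $k$ pairs of derivatives with respect to conjugate variables. By (\ref{wqp}), it lowers the weight by $k(2n+1)$.

Let $\mathfrak g$ be the real linear span of $1,a_i,b_i,c_i$. Its elements have weight at most $2n$, so $B_k$ vanishes on them for $k\geq2$. Thus the operators obey the commutation relations (\ref{PB}) exactly, and
\begin{equation}\label{Rq}
\hat c(z)^2+g\big(\hat b(z)^2+z\,\hat a(z)^2\big)=P(z)^2+g\hat I(z)\,.
\end{equation}
Only odd $k$ contribute to a commutator. The weight of $B_3(H,I_l)$ is at most $(2n+2)+4n-3(2n+1)=-1$, and the higher terms have still lower weight. Therefore $[\hat H,\hat I(z)]=0$. In particular, $\hat H$ commutes on $\mathcal S$ with the non-negative operator
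\begin{equation}\label{K}
\hat K=\sum_{z=1}^{n+1}\big(\hat c(z)^2+g\,\hat b(z)^2+gz\,\hat a(z)^2\big)\,.
\end{equation}
The elements squared here span $\mathfrak g$. Diagonalizing a positive definite symmetric tensor, we can write $\hat K=\sum_\alpha\hat X_\alpha^2$ for some basis $X_\alpha$ of $\mathfrak g$.

Commutation on $\mathcal S$ does not by itself imply self-adjointness. We use Nelson's theorem \cite{Nelson}, see also \cite[Ch.~10]{Schm}, in the following form. Let a Lie group have a strongly continuous unitary representation with the space of smooth vectors $\mathcal D$. Let $i\hat X_\alpha$ represent a basis of its Lie algebra, and put $\hat K=\sum\hat X_\alpha^2$. Then $\hat K$ is essentially self-adjoint on $\mathcal D$, and $\mathcal D$ is the common domain of all the powers of its closure. Moreover, for each polynomial $\hat F$ in the $\hat X_\alpha$, there are $m$ and $C$ such that
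\begin{equation}\label{Nel}
\|\hat F\psi\|\leq C\|(1+\hat K)^m\psi\|\,,\qquad\psi\in\mathcal D\,.
\end{equation}

Let us construct the representation. Each momentum has weight at least $n+1$. So every $X\in\mathfrak g$ has the form $f_0(q)+\sum_jf_j(q)p_j$, with $\wt f_j\leq j-1$. The coefficient $f_j$ then depends only on $q_1,\ldots,q_{j-1}$, and
\[
\frac i\hbar\hat X=\sum_jf_j\partial_j+\frac i\hbar f_0\,.
\]
This is the action of the vector field $\sum_jf_j\partial_j+\hbar^{-1}f_0\partial_\theta$ on the functions $\exp(i\theta)\psi(q)$. The vector field is triangular. Its flow is therefore complete and polynomial, and it preserves the volume $d^nq$. By Palais' theorem \cite{Palais}, a finite-dimensional Lie algebra of complete vector fields integrates to an action of the simply connected Lie group. This action gives a strongly continuous unitary representation on $L^2(\mathbb R^n)$.

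Next, we identify $\mathcal D$. The one-parameter subgroups act by polynomial changes of $q$, with polynomial inverses, and by phase factors with polynomial exponents. They preserve $\mathcal S$ and are differentiable on it, so $\mathcal S\subset\mathcal D$. Conversely, $q$ and $p$ are polynomials in $\xi$, and the corrections in (\ref{Moyal}) lower the weight. By induction on the weight, every differential operator with polynomial coefficients is a polynomial in the $\hat\xi_j$. By duality with $\mathcal S$, the generators act on $\mathcal D$ as these differential operators in the sense of distributions. Hence $q^\alpha\partial^\beta\psi\in L^2$ for all $\psi\in\mathcal D$ and all $\alpha,\beta$. Thus $\mathcal D=\mathcal S$, and (\ref{Nel}) holds for every polynomial $F(q,p)$.

Now take $F=1+\sum_j(p_j^2+q_j^2)$, for which $\hat F^{-1}$ is compact. By (\ref{Nel}), the operator $\hat F(1+\hat K)^{-m}$ is bounded, so $(1+\hat K)^{-m}$ is compact. Therefore $L^2(\mathbb R^n)$ is the orthogonal sum of finite-dimensional eigenspaces of $\hat K$, all of which lie in $\mathcal S$. The symmetric operator $\hat H$ preserves each of them and can be diagonalized there. It thus has an orthonormal basis of eigenfunctions in $\mathcal S$, which implies its essential self-adjointness.

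The evolution $\psi_t=\exp(-it\hat H/\hbar)\psi$ is diagonal in the same basis. It preserves all the norms $\|(1+\hat K)^m\psi\|$, and hence the space $\mathcal S$. By (\ref{Nel}),
\begin{equation}\label{mom}
\sup_{t\in\mathbb R}\|\hat F\psi_t\|<\infty\qquad\text{for every polynomial $F$ and every }\psi\in\mathcal S\,.
\end{equation}

Finally, we consider the stability of the origin. The operators $\hat I_k$ map each eigenfunction of our basis into the same eigenspace of $\hat H$. The expansion of $\psi\in\mathcal S$ converges in all the above norms, so the mean values $\langle\hat I_k\rangle$ are conserved. For a normalized state, the mean value of (\ref{Rq}) gives (\ref{hyp}) with
\[
\Psi(\lambda)=\big(\lambda\,\hat a(\lambda^2)\psi_t,\ \hat b(\lambda^2)\psi_t\big)\,,\qquad\eta=\max_k|\langle\hat I_k\rangle|^{1/2}\,.
\]
So (\ref{est1}) and (\ref{est2}) apply to $|\Psi|^2=\sum_j\langle\hat\xi_j^2\rangle$. Take the Gaussian $\psi\propto\exp(-|q|^2/2\hbar)$ with $\hbar\leq1$. Since $I_k$ has no constant or linear terms, $\eta^2=O(\hbar)$. For real frequencies, we get
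\begin{equation}\label{vac}
\sup_{t\in\mathbb R}\sum_j\|\hat\xi_j\psi_t\|^2\leq C(P,g)\,\hbar^{1/\nu}\,.
\end{equation}

The quantum result can be stated as follows. \emph{For every $P$ and every $g>0$, the Hamiltonian (\ref{Ostr}) is essentially self-adjoint on $\mathcal S$ and has an orthonormal basis of eigenfunctions in $\mathcal S$. All the moments of a Schwartz wave packet are bounded uniformly in time. For real frequencies, the Gaussian packet at the origin obeys (\ref{vac}).} For example, with $v=\dot x$, the operator
\[
\hat H=-i\hbar v\partial_x-\frac{\hbar^2}2\partial_v^2+\omega^2v^2-\frac{\omega^4x^2}2+\frac g4\big(5x^2v^2-\omega^2x^4\big)-\frac{g^2x^6}{16}
\]
has continuous spectrum at $g=0$, and pure point spectrum at every $g>0$.

\section{Higher derivative field theories with resonance}

The argument of section 3 does not use integrability, and it extends to fields. Let $\phi(t)$ take values in a real Hilbert space $\mathcal H$, and let $\Omega\geq0$ be a self-adjoint operator in $\mathcal H$. Consider the derived theory
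\begin{equation}\label{field0}
P(-W)\phi=0\,,\qquad W=\partial_t^2+\Omega^2\,.
\end{equation}
For $\Omega^2=-\Delta$, the primary operator is $\Box$. We keep the term ``frequencies'' for the roots of $P(\lambda^2)$.

Let $a_i,b_i$ be $\mathcal H$-valued, keep $c_i$ scalar, and replace (\ref{sys}) by
\begin{equation}\label{field}
\dot a=b\,,\qquad\dot b=-(z+\Omega^2)a+c\,\phi\,,\qquad\dot c=-g(\phi,b)\,,\qquad\phi\equiv a_{n-1}\,.
\end{equation}
Put $Q(z)=\|b\|^2+z\|a\|^2+\|\Omega a\|^2$. Then $\dot Q=2c\,(\phi,b)$, so $c^2+gQ$ is again conserved. We impose $c^2+gQ=P^2+gI$ with $\deg I<n$. As before, this determines $c_i$, and the system reduces to a single equation for $\phi$. It is (\ref{field0}) with added terms of degree three and higher.

The phase space has the energy norm
\[
|\xi|^2=\sum_i\big(\|a_i\|^2+\|\Omega a_i\|^2+\|b_i\|^2\big)\,.
\]
The linear system $\dot a_i=b_i$, $\dot b_i=-(1+\Omega^2)a_i$ generates a group of isometries of this space. The remaining terms of (\ref{field}) are Lipschitz on bounded sets. So there is a unique mild solution, which continues as long as its norm stays finite \cite{Segal}. The formula for $\dot Q$ is the usual energy identity, which holds for mild solutions. The polynomial
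\[
\Psi(\lambda)=\big(\lambda a(\lambda^2),\ b(\lambda^2),\ \Omega a(\lambda^2)\big)
\]
satisfies (\ref{hyp}), and $|\Psi|=|\xi|$. Hence (\ref{est1}) holds for all times, and so does (\ref{Lyap}) if the frequencies are real. Choosing $\mathcal H=H^s(\mathbb R^d)$, we get an interaction that is stable in any prescribed Sobolev norm.

For the squared operator $D^2$, where $D=W+m^2$, the equations are
\begin{gather*}
D\phi+\frac g2\|\phi\|^2\phi=\chi\,,\qquad D\chi=g\,e\,\phi\,,\\
e=\frac12\big(\|\dot\phi\|^2+\|\Omega\phi\|^2+m^2\|\phi\|^2\big)+\frac g8\|\phi\|^4-(\phi,\chi)\,.
\end{gather*}
The analog of (\ref{J}) is $\|\dot\chi\|^2+\|\Omega\chi\|^2+m^2\|\chi\|^2+ge^2$. The case $m=0$ covers the resonant sector of the massless Podolsky theory $\Box\partial^\rho F_{\rho\mu}=0$ considered in \cite{KLN}. That theory splits into the non-resonant equation $\Box\operatorname{div}E=0$ and the equation $\Box^2A_\perp=0$ for the gauge invariant transverse potential.

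The coefficients $c_i$ involve integrals over space, so these interactions are not local. We now show that local vertices cannot replace them. Consider on $\mathbb R^d$, $d\geq1$, the equation
\begin{equation}\label{loc}
P(-\Box)\phi=N\,,\qquad\nu\geq2\,,
\end{equation}
where $N$ is a polynomial in $\phi$ and finitely many of its derivatives, without constant or linear terms. Stability in a sufficiently high Sobolev norm, including time derivatives, would bound these derivatives in $L^2\cap L^\infty$. It would therefore bound $N$ in $L^1$. So suppose that there are $s$, $\varepsilon>0$ and $B$ such that all Schwartz Cauchy data of $H^s$ norm at most $\varepsilon$ have solutions with
\begin{equation}\label{B}
\|\phi(t)\|_{L^2}+\|N(t)\|_{L^1}\leq B\,,\qquad t\geq0\,.
\end{equation}

Let $x(t)$ be a solution of (\ref{free}) that is unbounded for $t\geq0$. Let $f$ be a real Schwartz function with $\|f\|_{L^2}=1$, whose Fourier transform is supported in the unit ball. Put $f_\ell=\ell^{-d/2}f(\cdot/\ell)$, and take the data $\partial_t^j\phi(0)=x^{(j)}(0)f_\ell$ for $j<2n$. After rescaling $x$, their norm is at most $\varepsilon$ for all $\ell\geq1$. Fix $T$ with $|x(T)|>B$.

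The spatial Fourier transform obeys $P(-\partial_t^2-k^2)\tilde\phi=\tilde N$, and $|\tilde N|\leq B$ pointwise. Variation of constants gives, uniformly in $\ell\geq1$ and $|k|\leq1/\ell$,
\[
\tilde\phi(T,k)=x_k(T)\tilde f_\ell(k)+O(1)\,.
\]
Here $x_k$ solves the homogeneous equation with the initial data of $x$, so $x_k(T)\to x(T)$ as $k\to0$. On the ball $|k|\leq1/\ell$, the error has $L^2$ norm $O(\ell^{-d/2})$. Therefore $\liminf_{\ell\to\infty}\|\phi(T)\|_{L^2}\geq|x(T)|>B$, which contradicts (\ref{B}). Only the $L^1$ bound on $N$ was used, so $N$ may also involve other fields.

The two statements of this section complement each other. \emph{For every $P$ and $\Omega$, the theory (\ref{field}) is globally stable in the energy norm, and its vacuum is Lyapunov stable if the frequencies are real. No local polynomial interaction on $\mathbb R^d$ makes a resonant vacuum stable in the sense of (\ref{B}).} A local theory that is stable in this sense has to remove the resonance, which is the purpose of the Higgs-like mechanism of \cite{KLN}.

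\section{Coupling to matter}

The oscillator (\ref{L}) can also exchange energy with ordinary degrees of freedom. Consider a classical system with finitely many mutually commuting angular momenta $\mathbf S^\mu$, where $\{S_1^\mu,S_2^\mu\}=S_3^\mu$ and cyclically. Let its Hamiltonian $H_{\rm m}$ have compact sublevel sets and commute with all the $\mathbf S^\mu$. It need not be integrable. One example is a set of particles in any rotation invariant confining potential, with $\mathbf S$ their total angular momentum. For arbitrary real $h_\mu$, put
\begin{equation}\label{Htot}
H_{\rm tot}=H+H_{\rm m}-\sum_\mu\big(h_\mu S_3^\mu+\sqrt g\,xS_1^\mu\big)\,.
\end{equation}
The precession frequencies $h_\mu$ may coincide with those of the oscillator.

Define $\alpha_\mu=-\sqrt g\,S_1^\mu$, $\beta_\mu=-\sqrt g\,h_\mu S_2^\mu$ and $\gamma_\mu=-g\,h_\mu S_3^\mu$. The Hamilton equations give
\[
\dot\alpha_\mu=\beta_\mu\,,\qquad\dot\beta_\mu=-h_\mu^2\alpha_\mu+x\gamma_\mu\,,\qquad\dot\gamma_\mu=-g\,x\beta_\mu\,.
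\]
By (\ref{PB}), $x$ commutes with $a(z)$ and $c(z)$, while $\{x,b(z)\}=1$. So the only change in (\ref{sys}) is the term $-\sum_\mu\alpha_\mu$ in $\dot b$. As in the theory of restricted flows \cite{KRT}, we add poles to the generating functions:
\[
(\bar a,\bar b,\bar c)=(a,b,c)+\sum_\mu\frac{(\alpha_\mu,\beta_\mu,\gamma_\mu)}{z-h_\mu^2}\,.
\]
These functions obey the three differential equations (\ref{sys}) with the same $x$. Hence $\bar c^{\,2}+g(\bar b^2+z\bar a^2)$ is conserved for every $z\neq h_\mu^2$. The energy $H_{\rm m}$ is conserved too, so the matter variables are bounded. Taking $n$ positive values of $z$ away from the poles, we bound $a$ and $b$. Thus \emph{the system (\ref{Htot}) is globally stable for every $P$, $H_{\rm m}$ and $h_\mu$.}

\section{Conclusion}

Multiple roots of the characteristic polynomial do not obstruct global stability. The PU oscillator of any order and with any frequencies has a polynomial Lagrangian interaction whose motions are all finite. The interaction stabilizes the resonant origin itself, provided that there is no exponentially growing mode. In the quantum theory, it gives unitary evolution, pure point spectrum and bounded moments, although the energy has no lower bound. All these properties come from the identity (\ref{R}), which expresses the series of integrals of motion as a sum of squares.

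The results have two limitations. First, the ratios of the vertices are fixed by $P$ and $g$, and we make no claim about generic perturbations of them. Second, the field-theoretical interactions are non-local in space and are not Lorentz invariant. We have not shown that they are Lagrangian, and we have not quantized them. The obstruction of section 6 relies on infinite volume and on Sobolev norms. It leaves open whether a local interaction can stabilize a resonant field in a compact space, or bound its amplitude alone.

\end{document}
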